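\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\epsilon\varepsilon
\renewcommand\phi\varphi
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[An elementary proof of tangential touch]
{An elementary proof of tangential touch in a problem from
superconductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Matevosyan's theorem that the free boundary
of a bounded solution of
\[
\Delta u=\chi_{\{|\nabla u|\neq0\}}\ \text{in}\ B_1^+,\qquad
u=0\ \text{on}\ B_1\cap\{x_1=0\},
\]
meets the plane $\{x_1=0\}$ tangentially, with a modulus depending only
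on the dimension and on a bound for $|u|$. The proof rests on the
maximum principle and $C^{1,\alpha}$ estimates for Poisson's equation.
It needs no monotonicity formula and no $C^{1,1}$ estimate.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main
theorem of \cite{M}, which describes a free boundary near a point of
contact with the fixed one. Let $n\geq2$, and let $u$ be a bounded
function, continuous up to the flat part of the boundary of the half
ball $B_1^+$, with
\begin{equation}\label{pr}
\left\{
\begin{array}{ll}
\Delta u=\chi_{\{|\nabla u|\neq0\}} & \text{in $B_1^+$, as distributions},\\
u=0 & \text{on $B_1\cap\{x_1=0\}$}.
\end{array}
\right.
\end{equation}
Such a function is $C^1$ up to the flat boundary; see \eqref{est}. No
assumption is made on its sign.

\medskip
\noindent\textbf{Notations.} Throughout the paper we write
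\[
\begin{array}{ll}
\R^n_+,\ \Pi & \quad \{x_1>0\},\ \{x_1=0\},\\
B_r,\ B_r^+,\ \Pi_r & \quad \{|x|<r\},\ B_r\cap\R^n_+,\ B_r\cap\Pi,\\
e_1,\ D_e & \quad \text{the vector $(1,0,\dots,0)$, the derivative along $e$},\\
v_+,\ v_- & \quad \max(v,0),\ \max(-v,0),\\
u_r & \quad \text{the scaling } u_r(x)=u(rx)/r^2,\\
\Omega=\Omega(u) & \quad \{x_1>0,\ \nabla u\neq0\},\\
\Lambda=\Lambda(u) & \quad \{x_1>0,\ \nabla u=0\},\\
\Gamma=\Gamma(u) & \quad \text{the free boundary } \partial\Omega\cap\{\nabla u=0\},\\
C & \quad \text{a positive constant depending only on $n$}.
\end{array}
\]

The equation in \eqref{pr} comes from a mean-field model of
superconducting vortices \cite{Ch}, and its interior theory was
developed in \cite{CS}, \cite{CSS}. Shahgholian and Uraltseva \cite{SU}
proved tangential touch when $u$ vanishes on $\Lambda$, and Matevosyan
\cite{M} removed this restriction; see also \cite[Chapter 8]{PSU}. The
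proof in \cite{M} goes through $C^{1,1}$ regularity up to $\Pi$, the
vanishing of the measure of $\Gamma$, and a reduction of global
solutions to two dimensions. It uses the Alt--Caffarelli--Friedman
formula \cite{ACF} three times, once with its case of equality.

For fully nonlinear operators, Indrei and Minne \cite{IM} replaced that
formula by a study of the upper limit of $D_eu/x_1$, $e\perp e_1$. Their
method gives tangential touch in all dimensions when $u=0$ off the set
where the equation holds \cite{I1}, and in the plane for the analogue of
\eqref{pr} \cite{I2}. The preprint \cite{I3} addresses that analogue in
higher dimensions, for one solution at a time. These arguments start
from the boundary $C^{1,1}$ estimate of \cite{IM} and also use
$C^{2,\alpha}$ estimates.

Our proof draws everything it needs about the tangential derivatives
from the familiar fact that $(D_eu)_\pm$ are subharmonic. First, this
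gives $|D_eu|\leq Kx_1$ by comparison with a harmonic function, and that
bound replaces $C^{1,1}$ regularity. Second, for a global solution, a
Phragm\'en--Lindel\"of argument shows that $D_eu$ has one sign. Third,
if $D_eu\geq0$, then $D_eu$ is itself subharmonic, that is,
\[
D_e(\Delta u)\geq0 .
\]
So $\Delta u$ is monotone in the direction $e$, and either
$\Delta u\equiv1$ or $\Lambda$ contains a half-line. This observation
makes it unnecessary to reduce the dimension, to slide balls, or to know
anything about the measure of $\Gamma$.

Several ingredients are borrowed. The scheme of estimate, classification
and blow-up is that of \cite{SU}, \cite{M}. The idea of excluding a
half-line in $\Lambda$ by a blow-up at infinity is from
\cite[Lemma 4.2]{M}. The use of the quotient $D_eu/x_1$ together with a
Hopf-type comparison is close to \cite{IM}, where J.~Andersson is
thanked for his part in the technique. Lemma \ref{lem-slope} is a form
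of a classical fact (see \cite{AH} for the half-plane), and Lemma
\ref{lem-nondeg} is a variant of the non-degeneracy in \cite{CS},
\cite{M}. All the lemmas are proved below. We quote only textbook facts
about the Laplacian, which can be found in \cite{GT}.

It is convenient to keep only those consequences of \eqref{pr} that
visibly pass to $C^1$ limits.

\begin{definition}(Local Solutions)\label{def-local}
We call $u\in C(B_r^+\cup\Pi_r)$ a \emph{solution in $B_r^+$} if
\begin{enumerate}
\item $u=0$ on $\Pi_r$,
\item $0\leq\Delta u\leq1$ in $B_r^+$ as distributions (so that $u$ is $C^1$),
\item $\Delta u=1$ in the open set $\Omega(u)$.
\end{enumerate}
The class $P_r^+(M)$ consists of the solutions with $|u|\leq M$, and
$P_r^+(0,M)$ of those which in addition have $0\in\Gamma(u)$.
\end{definition}

\begin{definition}(Global Solutions)
The class $P_\infty^+(M)$ consists of the functions that are solutions
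in every $B_r^+$ and satisfy $|u(x)|\leq M(1+|x|)^2$.
\end{definition}

Every solution of \eqref{pr} with $|u|\leq M$ lies in $P_1^+(M)$.
Conditions (1)--(3) are preserved by the scaling $u\mapsto u_r$.

We first prove a growth estimate (Theorem A). It is weaker than the
$C^{1,1}$ bound of \cite{M}, which we neither use nor reprove. We then
classify the global solutions (Theorem B) and deduce tangential touch
(Theorem C). The last statement contains the main theorem of \cite{M},
including the uniformity of the modulus.

\medskip
\noindent\textbf{Theorem A.} \textsl{There is $K=C(1+M)$ such that every
$u\in P_1^+(M)$ has the following properties.}
\begin{itemize}
\item[a)] \textsl{$|D_eu|\leq Kx_1$ in $B_{1/2}^+$ for all unit vectors
$e\perp e_1$.}
\item[b)] \textsl{If $\nabla u(0)=0$, then $|u(x)|\leq K|x|^2$ in $B_1^+$.}
\end{itemize}

\medskip
\noindent\textbf{Theorem B.} \textsl{Let $u\in P_\infty^+(M)$. Then either
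$u$ depends only on $x_1$, or
\[
u(x)=\frac{x_1^2}{2}+x_1(a\cdot x+b),\qquad 0\neq a\perp e_1,\quad b\in\R .
\]
In the second case $\nabla u$ has no zero in $\R^n_+$.}

\medskip
\noindent\textbf{Theorem C.} \textsl{There is a modulus of continuity
$\sigma$, with $\sigma(0^+)=0$ and depending only on $n$ and $M$, such
that every $u\in P_1^+(0,M)$ satisfies
\[
(\partial\Omega\cup\Lambda)\cap B_1\subset\{x:\ x_1\leq\sigma(|x|)\,|x|\}.
\]}

\section{Some Elementary Tools}

\noindent\textbf{Odd Reflection and Compactness}

Let $u\in P_r^+(M)$, and extend $u$ and $\Delta u$ to $B_r$ as odd
functions of $x_1$. The Newtonian potential of the extended $\Delta u$
is odd and of class $C^{1,1/2}$. Its difference with $u$ is harmonic in
$B_r$ by Schwarz reflection. Hence the extended $u$ satisfies
$|\Delta u|\leq1$ in all of $B_r$, and
\begin{equation}\label{est}
\|u\|_{C^{1,1/2}(\overline{B_\rho})}\leq C(n,\rho,r)\,(1+M),
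\qquad 0<\rho<r .
\end{equation}

\begin{lemma}\label{lem-comp}
Let $R_j\to\infty$, and let $u^j$ be a solution in $B_{R_j}^+$ with
$|u^j(x)|\leq M(1+|x|)^2$. Then a subsequence converges in
$C^1_{loc}(\overline{\R^n_+})$ to some $u\in P_\infty^+(M)$.
\end{lemma}

\begin{proof}
The convergence follows from \eqref{est} and the Arzel\`a--Ascoli
theorem. Conditions (1), (2) and the growth bound pass to the limit. So
does (3), because each point of $\Omega(u)$ has a neighborhood that lies
in $\Omega(u^j)$ for all large $j$.
\end{proof}

\medskip
\noindent\textbf{Subharmonic Functions}

\begin{lemma}\label{lem-sub}
If $u$ is a solution in $B_r^+$ and $e\perp e_1$, then $(D_eu)_\pm$ are
subharmonic in $B_r^+$ and vanish continuously on $\Pi_r$.
\end{lemma}

\begin{proof}
These functions are continuous, non-negative, and zero on $\Pi_r$. A
point where one of them is positive lies in $\Omega$, so that function
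is harmonic near the point. Thus the sub-mean value inequality holds on
small spheres around every point of $B_r^+$.
\end{proof}

\begin{lemma}\label{lem-slope}
Let $w\geq0$ be continuous and subharmonic in $\R^n_+$, with
$\alpha:=\sup w/x_1<\infty$. If $R_j\to\infty$ and
$w(R_jx)/R_j\to w_\infty(x)$ locally uniformly in $\R^n_+$, then
$w_\infty=\alpha x_1$.
\end{lemma}

\begin{proof}
The functions $h_j(x)=\alpha x_1-w(R_jx)/R_j$ are non-negative and
superharmonic. Suppose that their limit is positive at some point $p$,
and let $G$ be the Green function of $\R^n_+$ with pole $p$. Then there
are a closed ball $D\subset\R^n_+$ centered at $p$ and a number
$\delta>0$ such that $h_j\geq\delta G$ on $\partial D$ for all large
$j$. Since $G$ vanishes on $\Pi$ and at infinity, the minimum principle
gives $h_j\geq\delta G$ in $\R^n_+\setminus D$. For any fixed
$y\in\R^n_+$ and large $j$ we therefore have
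\[
\alpha-\frac{w(y)}{y_1}=\frac{h_j(y/R_j)}{y_1/R_j}
\geq\delta\,\frac{G(y/R_j)}{y_1/R_j}\longrightarrow\delta\,D_1G(0)>0 .
\]
This lower bound does not depend on $y$, which contradicts the
definition of $\alpha$.
\end{proof}

\medskip
\noindent\textbf{Non-Degeneracy}

We need non-degeneracy only at the contact point.

\begin{lemma}\label{lem-nondeg}
If $u\in P_1^+(0,M)$, then $\sup_{B_r^+}u\geq r^2/(32n)$ for $0<r<1$.
\end{lemma}

\begin{proof}
Otherwise $u_r\leq1/(32n)$ on $\overline{B_1^+}$ for some $r$. For
$\delta>0$ consider the $C^2$ function
\[
\phi(x)=\delta x_1+\frac1{4n}\Big(|x|-\frac12\Big)_+^3 .
\]
We have $u_r\leq\phi$ on $\partial B_1^+$, while $D_1\phi>0$ and
$\Delta\phi\leq(3n+9)/(16n)<1$ in $B_1^+$. At an interior maximum of
$u_r-\phi$ we would have $\nabla u_r=\nabla\phi\neq0$. Then $u_r$ would
be smooth near that point with $\Delta(u_r-\phi)>0$, which is
impossible. Hence $u_r\leq\phi$ in $B_1^+$, and letting $\delta\to0$ we
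get $u_r\leq0$ in $B_{1/2}^+$.

Now $u_r$ is subharmonic, $u_r(0)=0$ and $\nabla u_r(0)=0$. The strong
maximum principle and Hopf's lemma force $u_r\equiv0$ in $B_{1/2}^+$.
This contradicts $0\in\partial\Omega$.
\end{proof}

\section{Proof of Theorem A}

a) Let $H$ be the harmonic function in $B_{3/4}^+$ with boundary values
$|D_eu|$. By \eqref{est}, $0\leq H\leq C(1+M)$. Since $H$ vanishes on
$\Pi_{3/4}$, odd reflection and the interior gradient estimate give
$H\leq C(1+M)x_1$ in $B_{1/2}^+$. Finally $|D_eu|\leq H$ by Lemma
\ref{lem-sub}.

\smallskip
b) For $|x|>1/4$ the claim follows from $|u|\leq M$. Let $0<r\leq1/4$
and consider the odd extension of $u_r$ in $B_2$. Write $u_r=N+h$, where
$N$ is the Newtonian potential of $\chi_{B_2}\Delta u_r$. Then
$|N|+|\nabla N|\leq C$ in $B_2$, and $h$ is harmonic there.

By part a), $|D_ih|\leq C(1+M)$ in $B_2$ for $i\geq2$. The gradient
estimate for the harmonic function $D_ih$ gives
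\[
|D_{ik}h|\leq C(1+M)\quad\text{in }B_1,\qquad i\geq2,\ 1\leq k\leq n .
\]
The one remaining second derivative, $D_{11}h=-\sum_{i\geq2}D_{ii}h$,
then obeys such a bound too. Since $u_r$ and $\nabla u_r$ vanish at the
origin, we also have $|h(0)|+|\nabla h(0)|\leq C$. By Taylor's formula
$|h|\leq C(1+M)$ in $B_1$, and so $|u_r|\leq C(1+M)$ on
$\overline{B_1}$. Taking $r=|x|$ completes the proof. \qed

\section{Proof of Theorem B}

For $R\geq1$ we have $u_R\in P_\infty^+(M)$, and in particular
$u_R\in P_1^+(4M)$. Applying Theorem A a) to $u_R$ and letting
$R\to\infty$, we see that $|D_eu|/x_1$ is bounded in $\R^n_+$ for every
$e\perp e_1$. By Lemma \ref{lem-comp} there are $R_j\to\infty$ such that
$u_{R_j}\to u_\infty$ in $C^1_{loc}(\overline{\R^n_+})$. Note that
\begin{equation}\label{zero}
\nabla u_\infty(0)=\lim_{j\to\infty}\nabla u(0)/R_j=0 .
\end{equation}
Assume that $u$ is not a function of $x_1$ alone, and fix a unit vector
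$e\perp e_1$ such that $D_eu>0$ at some point.

\smallskip
\noindent\textsl{Step 1: $u$ is monotone in the direction $e$.} Put
$\alpha_\pm=\sup\,(D_eu)_\pm/x_1$. Since
$D_eu_{R_j}(x)=(D_eu)(R_jx)/R_j$, Lemmas \ref{lem-sub} and
\ref{lem-slope} give
\[
(D_eu_\infty)_+=\alpha_+x_1,\qquad (D_eu_\infty)_-=\alpha_-x_1 .
\]
The positive and negative parts of a function cannot both be positive at
the same point. As $\alpha_+>0$, it follows that $\alpha_-=0$. Thus
\begin{equation}\label{mono}
D_eu\geq0,\qquad D_eu_\infty=\alpha_+x_1\qquad\text{in }\R^n_+ .
\end{equation}

\smallskip
\noindent\textsl{Step 2: $\Delta u\equiv1$.} The function
$f=1-\Delta u$ is non-negative and vanishes in the open set $\Omega$, so
its support in $\R^n_+$ is contained in $\Lambda$. By \eqref{mono} and
Lemma \ref{lem-sub}, $D_eu=(D_eu)_+$ is subharmonic. Therefore
\[
D_ef=-\Delta(D_eu)\leq0
\]
as distributions. In other words, $s\mapsto\int f(x)\psi(x+se)\,dx$ is
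non-decreasing for every non-negative $\psi\in C_c^\infty(\R^n_+)$.

Suppose that $\supp f$ contains a point $y\in\R^n_+$. Taking $\psi$ to
be a bump function on an arbitrarily small ball around $y$, we find that
$y-se\in\supp f\subset\Lambda$ for all $s\geq0$. Consequently
\[
\nabla u_\infty(-e)=\lim_{j\to\infty}\nabla u_{R_j}\Big(\frac{y}{R_j}-e\Big)
=\lim_{j\to\infty}\frac{\nabla u(y-R_je)}{R_j}=0 .
\]
On the other hand, \eqref{mono} gives
$u_\infty(x)-u_\infty(x-e)=\alpha_+x_1$. Differentiating with respect to
$x_1$ at the origin and using \eqref{zero}, we get $\alpha_+=0$, a
contradiction. Hence $f=0$.

\smallskip
\noindent\textsl{Step 3: conclusion.} The function $u-x_1^2/2$ is
harmonic in $\R^n_+$, vanishes on $\Pi$, and grows at most
quadratically. By odd reflection and Liouville's theorem it is a
polynomial of degree at most two that is odd in $x_1$. So it equals
$x_1(a\cdot x+b)$ with $a\perp e_1$. Here $a\neq0$, since $u$ is not a
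function of $x_1$ alone, and thus $D_au=|a|^2x_1>0$ in $\R^n_+$. \qed

\begin{remark}
The one-dimensional solutions $u=g(x_1)$ are easily listed, although we
do not need the list. Since $g$ is convex, the set $\{g'=0\}$ is either
empty or an interval with endpoints $0\leq s\leq t\leq\infty$, and
$g''=1$ off this set. Accordingly $g=x_1^2/2+bx_1$, or
\[
g=\tfrac12\big((x_1-s)_-^2+(x_1-t)_+^2-s^2\big).
\]
This recovers the classification in \cite[Theorem B]{M}.
\end{remark}

\section{Proof of Theorem C}

For $r>0$ set
\[
\sigma_0(r)=\sup\Big\{\frac{x_1}{|x|}:\ u\in P_1^+(0,M),\
x\in\Lambda(u),\ |x|\leq r\Big\},
\]
with $\sup\emptyset=0$. This function is non-decreasing, bounded by $1$,
and depends only on $n$ and $M$. Since
$\partial\Omega\cap B_1\subset\Pi\cup\Lambda$, it suffices to show that
$\sigma_0(0^+)=0$. We may then take for $\sigma$ the least concave
majorant of $\sigma_0$.

If $\sigma_0(0^+)>0$, there are $\epsilon\in(0,1)$, solutions
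$u^j\in P_1^+(0,M)$ and points $x^j\in\Lambda(u^j)$ such that
$r_j:=|x^j|\to0$ and $x_1^j\geq\epsilon r_j$. By Theorem A b), the
scalings $U^j=(u^j)_{r_j}$ satisfy $|U^j(x)|\leq K|x|^2$ in
$B_{1/r_j}^+$. By Lemma \ref{lem-comp}, along a subsequence
$U^j\to U\in P_\infty^+(K)$ in $C^1_{loc}(\overline{\R^n_+})$ and
$x^j/r_j\to y$. Then
\[
y_1\geq\epsilon,\qquad \nabla U(0)=\nabla U(y)=0 .
\]
Theorem B now shows that $U=g(x_1)$. The function $g$ is convex because
$\Delta U\geq0$, and $g(0)=g'(0)=g'(y_1)=0$. Hence $U\equiv0$ in
$B_\epsilon^+$. But Lemma \ref{lem-nondeg} gives
$\sup_{B_\epsilon^+}U^j\geq\epsilon^2/(32n)$ for every $j$, which
contradicts the uniform convergence of $U^j$ to $U$ in $B_\epsilon^+$.
\qed

\end{document}
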